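\documentclass[a4paper,11pt]{amsart}

\title{Hilbert-representable expansions of probability algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\def\mbA{\mathbb{A}}
\def\mbB{\mathbb{B}}
\def\mbE{\mathbb{E}}
\def\mbN{\mathbb{N}}
\def\mcJ{\mathcal{J}}
\def\mcP{\mathcal{P}}
\def\mean{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[fact]{Remark}
\newtheorem{defin}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{question}[fact]{Question}

\begin{document}

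\begin{abstract}
We classify the $\aleph_0$-categorical expansions of the atomless probability algebra whose automorphism group is ergodic and has a Hilbert-representable Roelcke compactification. Their groups are finitely iterated measurable wreath products, twisted by finite groups. In particular, there are only countably many of these structures, and each is interpretable in an iterated randomization. We deduce that Hilbert-representability implies $\aleph_0$-stability for every $\aleph_0$-categorical expansion of the probability algebra. The proof rests on a structure theorem for the self-joinings of any ergodic group of measure-preserving transformations that is approximately oligomorphic on the measure algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many properties of an $\aleph_0$-categorical structure $M$ can be read off the Roelcke compactification $R(G)$ of its automorphism group. For classical structures, Ben Yaacov, Ibarluc\'ia and Tsankov \cite{bit} proved that $M$ is $\aleph_0$-stable if and only if $R(G)$ is Hilbert-representable. The structures with these properties are well understood. By the work of Zilber and of Cherlin, Harrington and Lachlan \cite{chl}, they are assembled in finitely many steps from a short list of geometries, and by Hrushovski's \cite{hru} there are only countably many of them.

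For metric structures no general theory of this kind is available. The authors of \cite{bit} leave open whether their equivalence extends to this setting, and they suspect that it does not. A metric form of Zilber's theorem, stated in terms of beautiful pairs, was conjectured in \cite{bbh} and refuted in \cite{hi}. There is, however, a way of producing examples. Ibarluc\'ia \cite{iba} showed that randomizing a structure replaces its group $G$ by the measurable wreath product
$$G\wr\Omega=L^0(\Omega,G)\rtimes\Aut(\Omega),$$
and that this preserves both $\aleph_0$-stability and Hilbert-representability. Starting from the probability algebra $\mbA$, one obtains in this way the groups $W_1=\Aut(\Omega)$ and $W_{k+1}=W_k\wr\Omega$. Each $W_k$ acts on the probability space $\Omega^k$, so it is again the automorphism group of an expansion of $\mbA$.

We prove a converse: among the expansions of $\mbA$, this construction accounts for all the ergodic examples, up to finite twists. We call the twisted versions of $W_k$ \emph{tower groups} (Definition~\ref{def:tower}).

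\begin{mainthm}
Let $M$ be an $\aleph_0$-categorical expansion of $\mbA$, and let $G=\Aut(M)$.
\begin{enumerate}
\item If $G$ is ergodic, then $R(G)$ is Hilbert-representable if and only if $G$ is a tower group. There are only countably many tower groups up to conjugacy.
\item Whether or not $G$ is ergodic, if $R(G)$ is Hilbert-representable then $M$ is $\aleph_0$-stable.
\end{enumerate}
\end{mainthm}

No restriction is put on the added predicates. Thus one direction of the equivalence of \cite{bit}, together with the structure theory behind it, holds for all expansions of the probability algebra. We do not settle the other direction, nor the question for arbitrary metric structures.

Tower groups are constructed in Section~\ref{s:towers}. Section~\ref{s:joinings}, the core of the paper, makes no stability or representability assumption. It determines the self-joinings of an arbitrary ergodic group acting approximately oligomorphically on $\mbA$. We show that the \emph{points} of the probability space behave like the elements of a one-based structure with trivial geometry, even though $\mbA$ itself is not one-based. It follows that the action is a finite tower of finite extensions and of extensions with relatively minimal self-joinings (compare \cite{djr}). Finally, in Section~\ref{s:expansions}, we use the group law of the measure algebra to show that, under Hilbert-representability, the self-joinings determine the group.

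\noindent\hrulefill

\section{Preliminaries}

\subsection{Notation}

All probability spaces are Lebesgue spaces, possibly finite, and their measures are denoted by $\mu$. The unit interval is $\Omega$. Hilbert spaces are real. We will use Rokhlin's theorem: a factor map $X\to Z$ whose conditional measures $\mu_z$ are atomless is isomorphic over $Z$ to the projection $Z\times\Omega\to Z$.

Given a probability space $Y$, we let
$$\mbB_Y=L^0(Y,[-1,1]),$$
with the $L^1$-distance. The structure $\mbA$ of $[0,1]$-valued random variables on $\Omega$ is bi-interpretable with the measure algebra \cite{by}, and we identify its domain with $\mbB_\Omega$ by rescaling. An \emph{expansion of $\mbA$} is a structure on the same metric space in a larger countable language. Its automorphism group is a closed subgroup of $\Aut(\Omega)$.

If $G$ acts by isometries on a metric space $A$, then $A\sslash G$ is the metric space of orbit closures. An action on a complete space $A$ is \emph{approximately oligomorphic} if $A^m\sslash G$ is compact for every $m$. Note that an invariant continuous function on $A$ induces a continuous function on $A\sslash G$.

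\subsection{Hilbert-representability and iterated randomizations}

A Polish group $G$ is \emph{Roelcke precompact} if for every identity neighbourhood $U$ there is a finite set $F$ with $G=UFU$. Then $C(R(G))$ is the algebra of functions on $G$ that are both left and right uniformly continuous. The compactification $R(G)$ is \emph{Hilbert-representable} if and only if every such function is a uniform limit of matrix coefficients $g\mapsto\langle\xi,g\eta\rangle$ of continuous orthogonal representations \cite[\S1]{bit}. We only use this characterization.

\begin{fact}[{\cite[\S\S2, 5]{bt}}]\label{f:bt}
Let $M$ be $\aleph_0$-categorical and $G=\Aut(M)$. Then $G$ is Roelcke precompact and acts approximately oligomorphically on $M$. The definable predicates of $M$ are the $G$-invariant continuous functions. The functions $g\mapsto\varphi(a,gb)$, for $\varphi$ a definable predicate and $a,b$ tuples from $M$, are dense in $C(R(G))$. If $R(G)$ is Hilbert-representable, then $M$ is stable.
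\end{fact}

Let $W_k$ be the group of those $t\in\Aut(\Omega^k)$ that preserve, for each $j\leq k$, the $\sigma$-algebra generated by the first $j$ coordinates. Thus $W_0=1$ and $W_{k+1}=W_k\wr\Omega$. Let $\mbA_1=\mbA$, and let $\mbA_{k+1}$ be the Borel randomization of $\mbA_k$. The main sort of $\mbA_k$ is then $\mbB_{\Omega^k}$. As $\mbA$ is $\aleph_0$-categorical and $\aleph_0$-stable \cite{bbhu}, the preservation theorems for randomizations give the following.

\begin{fact}[{\cite[\S\S2, 4]{iba}}]\label{f:iba}
The structure $\mbA_k$ is $\aleph_0$-categorical and $\aleph_0$-stable, and $\Aut(\mbA_k)=W_k$.
\end{fact}

\subsection{Systems and joinings}\label{ss:systems}

Let $G$ be a Polish group. A \emph{system} is a probability space $X$ with a continuous homomorphism $G\to\Aut(X)$ whose image is ergodic. Pointwise statements and ergodic decompositions refer to a countable dense subgroup of $G$; by continuity, this subgroup has the same factors and joinings as $G$. Factors and ergodic joinings of systems are again systems. We identify the factors of $X$ with its invariant $\sigma$-algebras. We write $\mbE_W$ for the conditional expectation onto a factor $W$, and $Y\perp_CW$ if $Y$ and $W$ are conditionally independent given $C$.

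A \emph{self-joining} of $Y$ is a probability measure on some $Y^n$ that is invariant under the diagonal action and has all marginals equal to $\mu$. We set
$$\mcJ(Y)=\{t\in\Aut(Y):t\text{ preserves every self-joining of }Y\}.$$
This is a closed group containing the image of $G$.

Let $Y$ and $W$ be factors of a system. The mass that the conditional law of $Y$ given $w\in W$ assigns to the point $y$ is an invariant function of $(y,w)$, hence constant. So either these conditional laws are uniform on sets of a fixed finite size, and we say that $Y$ is \emph{finite over} $W$, or they are atomless, and we say that $Y$ is \emph{diffuse over} $W$. Being finite over is a transitive relation, and it is preserved by enlarging $W$.

An extension of systems $X\to W$ is \emph{weakly mixing} if the relatively independent product $X\times_WX'$ is ergodic for every ergodic extension $X'\to W$. In that case $X\times_WX'\to X'$ is weakly mixing too. Moreover, a factor of $X$ that is finite over $W$ is contained in $W$, because its two copies in $X\times_WX$ agree with positive probability, hence almost surely.

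An extension is \emph{isometric} if it is a skew product whose fibre is a homogeneous space of a compact metrizable group, with its invariant measure.

\begin{fact}[Furstenberg \cite{fur}, Zimmer \cite{zim}; see {\cite[Ch.~9--10]{gla}}]\label{f:fz}
Given an extension of systems $X\to W$, there is a countable ordinal $\eta$ and an increasing chain of factors $(V_\alpha)_{\alpha\leq\eta}$, continuous at limits, such that $V_0=W$, each $V_{\alpha+1}\to V_\alpha$ is isometric, and $X\to V_\eta$ is weakly mixing.
\end{fact}

\noindent\hrulefill

\section{Tower groups}\label{s:towers}

\subsection{The construction}

If a finite group $K$ acts on a probability space $Z$, we let it act on $Z\times K\times\Omega$ by
$$\kappa(z,c,\omega)=(\kappa z,\kappa c,\omega).$$
This action is free, and it is the only one of its kind.

\begin{lem}\label{l:rokhlin}
Let a finite group $K$ act freely on a probability space $X$, and let $\pi\colon X\to Z$ be a $K$-equivariant factor map with atomless conditional measures. Then $X$ is $K$-equivariantly isomorphic to $Z\times K\times\Omega$ over $Z$.
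\end{lem}
\begin{proof}
A fundamental domain $D$ gives an equivariant map $c_0\colon X\to K$ with $D=c_0^{-1}(1)$. By Rokhlin's theorem applied to $D$, there is a uniformly distributed $c_1\colon D\to K$ independent of $\pi|_D$. Extend $c_1$ to a $K$-invariant function on $X$. Then $c=c_0c_1$ is equivariant, uniformly distributed and independent of $\pi$. Applying Rokhlin's theorem again, we get an isomorphism $(\pi,\omega)\colon c^{-1}(1)\to Z\times\Omega$. Extend $\omega$ to a $K$-invariant function. Then $(\pi,c,\omega)$ is as required.
\end{proof}

\begin{defin}\label{def:tower}
A \emph{tower group of height $0$} is a transitive permutation group on a finite set with the uniform measure. Suppose we are given a tower group $H\leq\Aut(Z)$ of height $k$, an action of a finite group $K$ on $Z$ commuting with $H$, and a subgroup $L\leq K$ containing no non-trivial normal subgroup of $K$. Put
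\begin{align*}
\hat Y&=Z\times K\times\Omega,\\
\hat G&=\{t\in\Aut(\hat Y):t\text{ commutes with }K\text{ and induces an element of }H\text{ on }Z\}.
\end{align*}
The image of $\hat G$ in $\Aut(\hat Y/L)$, or any transformation group isomorphic to it, is a \emph{tower group of height $k+1$}.
\end{defin}

\begin{example}
Starting from a point and taking $K=1$ at each step gives $W_k$. For a finite group $K$, the groups $K\wr\Omega$ and $K\times\Aut(\Omega)$ acting on $K\times\Omega$ have height $1$: take for $Z$ a point in the first case, and $K$ itself in the second. So does the group $\Aut(\Omega)^n\rtimes S_n$ acting on $n$ copies of $\Omega$.
\end{example}

\begin{lem}\label{l:contains}
Let $G\leq\Aut(Y)$ be a tower group of height $k$. Then $G$ is closed and ergodic. Moreover, there is a finite set $F$ and an isomorphism $Y\simeq F\times\Omega^k$ under which $G$ contains $W_k$, acting on the second factor. In particular, $G$ is approximately oligomorphic on $\mbB_Y$.
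\end{lem}
\begin{proof}
Height $0$ is clear. Assume the result for $H\leq\Aut(Z)$, with $Z=F\times\Omega^k$, and keep the notation of the definition. By the condition on $L$, the $K$-translates of the factor $Y=\hat Y/L$ generate $\hat Y$. Hence $\hat G\to\Aut(Y)$ is a topological embedding. Since $\hat G$ is Polish, its image is closed.

Every $h\in H$ lifts to $\hat G$, by acting on the first coordinate alone. Next, use the coordinates $(z',c,\omega)$ on $\hat Y$, where $z'=c^{-1}z$. In these, $K$ moves only $c$. Let $W_{k+1}$ act on $(z',\omega)\in F\times\Omega^{k+1}$. This action commutes with $K$, and it induces the action of $W_k$ on $z=cz'$, because $K$ commutes with $H$. Thus $W_{k+1}\leq\hat G$, and $Y\simeq F\times(L\backslash K)\times\Omega^{k+1}$ as required.

A $\hat G$-invariant function does not depend on $\omega$, by $W_{k+1}$-invariance. The maps $(z,c,\omega)\mapsto(z,c\kappa,\omega)$ belong to $\hat G$, so it depends only on $z$. It is then $H$-invariant, hence constant. The last assertion follows from Fact~\ref{f:iba}.
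\end{proof}

\subsection{Statistics of tuples}

Let $Y$ be a system and $x\in\mbB_Y^m$. The \emph{statistics} of $x$ are the laws of $(x(y_1),\dots,x(y_n))$ under the self-joinings $\lambda$ of $Y$, as a family indexed by $\lambda$. They depend only on $\overline{Gx}$. We say that the action is \emph{statistical} if, conversely, any two tuples with the same statistics have the same orbit closure. This property passes at once to countable tuples.

\begin{prop}\label{p:towerstat}
Tower groups are statistical.
\end{prop}
\begin{proof}
In height $0$, the uniform measure on the orbit of an enumeration of $Y$ is a self-joining, and the corresponding statistic determines the orbit of $x$.

For the induction step it suffices to treat $\hat G$, since the self-joinings of $\hat Y$ project to self-joinings of $\hat Y/L$. Let $x,x'\in\mbB_{\hat Y}^m$ have the same statistics. Put $\tilde x(y)=(x(\kappa y))_{\kappa\in K}$, and let $\nu_x(z)$ be the law of $\tilde x$ under $\mu_z$. By listing its moments, we regard $\nu_x$ as a countable tuple from $\mbB_Z$.

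Let $(z_1,\dots,z_n)$ be distributed according to a self-joining of $Z$. Sample finitely many points from each $\mu_{z_i}$, all conditionally independently, and adjoin their $K$-translates. The result is a self-joining of $\hat Y$. Every mixed moment of $(\nu_x(z_1),\dots,\nu_x(z_n))$ is the integral of a monomial in the values of $x$ against a self-joining of this form. Hence $\nu_x$ and $\nu_{x'}$ have the same statistics.

Fix $\epsilon>0$. By induction, after replacing $x$ by a $\hat G$-translate, we may assume that the Kantorovich distance between $\nu_x(z)$ and $\nu_{x'}(z)$ has integral less than $\epsilon$. Choosing couplings measurably in $z$, we get a measure $\rho$ on $\hat Y^2$, with both marginals $\mu$ and concentrated on pairs with the same image in $Z$, such that
$$\int\|\tilde x(y)-\tilde x'(y')\|_1\,d\rho(y,y')<\epsilon.$$
By averaging we may assume that $\rho$ is invariant under the diagonal action of $K$.

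Let $\mcP$ be a finite $K$-invariant partition of $\hat Y$ such that $x$ and $x'$ are within $\epsilon$ of $\mcP$-measurable tuples. For $i=1,2$, view $(\hat Y^2,\rho)$ as an extension of $Z\vee\mcP$ through the $i$-th coordinate. Lemma~\ref{l:rokhlin} gives a $K$-equivariant isomorphism $s_i\colon\hat Y\to(\hat Y^2,\rho)$ over $Z\vee\mcP$. Then $t=s_2^{-1}s_1$ commutes with $K$ and induces the identity on $Z$, so $t\in\hat G$. Moreover, $d(x,x'\circ t)\leq5\epsilon$.
\end{proof}

\noindent\hrulefill

\section{Joinings of oligomorphic systems}\label{s:joinings}

In this section $G$ is any Roelcke precompact Polish group. We call a system $Y$ \emph{oligomorphic} if $G$ acts approximately oligomorphically on $\mbB_Y$. Our aim is to show that $\mcJ(Y)$ is then a tower group.

\subsection{Finiteness properties}

\begin{lem}\label{l:finiteext}
Factors and finite extensions of oligomorphic systems are oligomorphic.
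\end{lem}
\begin{proof}
This is clear for factors. Let $X$ be a system that is a finite extension of an oligomorphic system $Y$. As a probability space, $X=Y\times\{1,\dots,d\}$; let $e=(e_1,\dots,e_d)$ be the indicators of the sheets. The map
$$(\mbB_Y^m)^d\times Ge\to\mbB_X^m,\qquad(a,e')\mapsto\textstyle\sum_ia_ie'_i,$$
is equivariant, Lipschitz and onto. For each $a$, the space $(Ga\times Ge)\sslash G$ is totally bounded, by Roelcke precompactness. Since $\mbB_Y^{md}\sslash G$ is totally bounded, so is $\mbB_X^m\sslash G$.
\end{proof}

\begin{prop}\label{p:length}
If $Y$ is oligomorphic, then $L^2(Y)$ is a finite sum of irreducible representations. Consequently, every chain of factors of $Y$ is finite, and $Y$ has only finitely many ergodic self-joinings of order two.
\end{prop}
\begin{proof}
Let $V\neq0$ be a closed invariant subspace, with orthogonal projection $P_V$. We claim that $\|P_Vf\|_2\geq1/2$ for some $f\in\mbB_Y$. Take a unit vector $\xi\in V$. By the mean ergodic theorem, there are convex combinations $s=\sum_it_i(g_i\xi)^2$ arbitrarily close to $1$ in $L^1$. Let $\eta=\sum_i\gamma_i\sqrt{t_i}\,g_i\xi$, where the $\gamma_i$ are independent standard Gaussian variables. Averaging over the $\gamma_i$, we have $\mbE\|\eta\|_2^2=1$ and
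$$\mbE\|\eta\|_1=\sqrt{2/\pi}\int\sqrt s\,d\mu>1/2$$
for a suitable $s$. So some $\eta\in V$ satisfies $\|\eta\|_1>\|\eta\|_2/2$, and $f=\operatorname{sign}(\eta)$ proves the claim.

Suppose there were infinitely many non-zero, mutually orthogonal invariant subspaces, and let $V_n$ be the closed span of all but the first $n$ of them. The functions $f\mapsto\|P_{V_n}f\|_2$ are continuous on the compact space $\mbB_Y\sslash G$ and decrease to zero. By Dini's theorem they converge uniformly, which contradicts the claim.

Hence $L^2(Y)$ is a finite sum of irreducible representations, and its commutant is finite-dimensional. Distinct ergodic self-joinings of order two are mutually singular, so their Markov operators are linearly independent elements of this commutant.
\end{proof}

\begin{lem}\label{l:closure}
Let $X=Y\vee W$ be a system, with $Y$ oligomorphic. Then there is a factor $\tilde W\supset W$, finite over $W$, such that $X\to\tilde W$ is weakly mixing.
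\end{lem}
\begin{proof}
Take $(V_\alpha)_{\alpha\leq\eta}$ as in Fact~\ref{f:fz}. Let $\alpha$ be least such that $V_\eta$ is finite over $V_\alpha$, say of degree $d$. We show that $\alpha=0$.

Suppose otherwise. Then there are ergodic self-joinings $\theta_n$ of $V_\alpha$, of order two, that are diagonal on $W$, are not the diagonal joining, and converge to the diagonal joining. Indeed, if $\alpha$ is a limit, take $\beta_n\uparrow\alpha$ and let $\theta_n$ be a non-diagonal ergodic component of the relative square of $V_\alpha$ over $V_{\beta_n}$. If $\alpha=\beta+1$, the fibre of $V_\alpha\to V_\beta$ is an infinite homogeneous space, on which we fix an invariant metric. In the relative square over $V_\beta$, the pairs whose distance lies in $(0,1/n)$ form an invariant set of positive measure. Let $\theta_n$ be an ergodic component carried by this set.

Consider the relatively independent lift of $\theta_n$ to $X\times X$. Its image on $V_\eta\times V_\eta$ is an extension of $\theta_n$ of degree $d^2$, so the ergodic components of this image have weights in $d^{-2}\mathbb{Z}$. By weak mixing, each of them lifts to an ergodic joining on $X\times X$. Thus the image $\lambda_n$ of the lift on $Y\times Y$ is a convex combination of ergodic self-joinings, with weights in $d^{-2}\mathbb{Z}$. By Proposition~\ref{p:length}, we may pass to a subsequence on which $\lambda_n$ is constant.

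Let $f\in L^2(Y)$ and $\bar f=\mbE_{V_\alpha}f$. The number
$$\int\bar f\otimes\bar f\,d\theta_n=\int f\otimes f\,d\lambda_n$$
does not depend on $n$ and tends to $\|\bar f\|_2^2$. Hence $\bar f(v)=\bar f(v')$ for $\theta_n$-almost every $(v,v')$. The same holds for the functions $h\bar f=\mbE_{V_\alpha}(hf)$ with $h\in L^\infty(W)$. These span a dense subspace of $L^2(V_\alpha)$, because $X=Y\vee W$. So $\theta_n$ is the diagonal joining, a contradiction.
\end{proof}

\subsection{One-basedness and triviality}

The next two results have a model-theoretic reading, in which ``finite over'' plays the role of ``algebraic over''. The first says that the points of an oligomorphic system are one-based. Its proof uses alternating projections; for related arguments in the setting of classical structures, see \cite{ch}.

\begin{prop}\label{p:onebased}
Let $X=Y\vee W$ be a system, with $Y$ oligomorphic. Then there is a factor $C$ of $X$, finite over $Y$ and finite over $W$, such that $Y\perp_CW$.
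\end{prop}
\begin{proof}
Let $\tilde W$ be given by Lemma~\ref{l:closure}. Suppose first that $W$ is oligomorphic as well. Then the same lemma gives $\tilde Y\supset Y$, finite over $Y$, with $X\to\tilde Y$ weakly mixing. Put
$$C=\tilde Y\cap\tilde W,\qquad Q=\mbE_{\tilde Y}\mbE_{\tilde W}\mbE_{\tilde Y}.$$
The operator $Q$ is a positive contraction, and its space of fixed vectors is $L^2(C)$.

For $n\geq1$, glue $2n$ copies of $X$ in a chain, relatively independently over $\tilde W$ and $\tilde Y$ alternately, beginning and ending with $\tilde W$. By weak mixing the result is ergodic. The copies of $Y$ at its two ends therefore form an ergodic self-joining $\lambda_n$, and
$$\int f\otimes f\,d\lambda_n=\langle Q^nf,f\rangle\qquad\text{for }f\in L^2(Y).$$
By Proposition~\ref{p:length}, this sequence takes finitely many values. So the spectral measure of $f$ for $Q$ is carried by $\{0,1\}$, and
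$$\|\mbE_{\tilde W}f\|_2^2=\langle Qf,f\rangle=\|\mbE_Cf\|_2^2.$$
Thus $\mbE_{\tilde W}f=\mbE_Cf$ for all $f\in L^2(Y)$, which gives $Y\perp_CW$.

In general, form the system $X'=X\times_{\tilde W}X$, with its copies $X_1,X_2$ of $X$ and $Y_1,Y_2$ of $Y$. The first case gives a factor $C$, finite over each $Y_i$, with $Y_1\perp_CY_2$. Since $X'\to X_i$ is weakly mixing, we have $C\subset X_1\cap X_2=\tilde W$. So $C$ is a factor of $X$, finite over $Y$ and over $W$. If $f_1,f_2$ are the two copies of $f\in L^2(Y)$, then
$$\|\mbE_{\tilde W}f\|_2^2=\langle f_1,f_2\rangle=\langle\mbE_Cf_1,\mbE_Cf_2\rangle=\|\mbE_Cf\|_2^2,$$
and we conclude as before.
\end{proof}

The second result says that the geometry is trivial. The idea is that a point depending on two independent coordinates would give rise to almost quasirandom graphs, and compactness would then yield an exactly quasirandom one. We measure quasirandomness with a relative form of the box norm \cite{gow}.

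\begin{lem}\label{l:box}
Let $Y,A,B,C$ be factors of a system, with $Y$ oligomorphic, $C\subset A\cap B$ and $A\perp_CB$. If $Y$ is finite over $A\vee B$, then it is finite over $A$ or over $B$.
\end{lem}
\begin{proof}
Let $d$ be the degree of $Y$ over $A\vee B$, and suppose $Y$ is diffuse over $A$ and over $B$. For $f\in\mbB_Y$ write $Tf=\mbE_{A\vee B}f$, a function of $(a,b)\in A\times_CB$. Sample $c\in C$, and then $a,a'\in A$ and $b,b'\in B$ independently from the fibres over $c$. Define
$$N(f)=\mbE\big[Tf(a,b)\,Tf(a,b')\,Tf(a',b)\,Tf(a',b')\big].$$
If $S_c$ is the integral operator with kernel $Tf$ between the fibres over $c$, then $N(f)$ is the average of $\|S_cS_c^*\|_{\mathrm{HS}}^2$. So $N(f)\geq0$, with equality only if $Tf=0$. Both $N(f)$ and $\|Tf\|_2$ are invariant continuous functions on $\mbB_Y$.

Now sample $y_1,\dots,y_4$, conditionally independently, from the laws of $Y$ given $(a,b)$, $(a,b')$, $(a',b)$ and $(a',b')$ respectively. Then $N(f)=\mbE\prod_if(y_i)$. Any two of the $y_i$ are distributed as two conditionally independent copies of $Y$ over $A$, over $B$ or over $C$. As $Y$ is diffuse over each of these, the $y_i$ are almost surely distinct.

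Let $\mcP_n$ be increasing finite partitions of $Y$ that separate points. Let $f_n$ take independent random signs on the cells of $\mcP_n$. The expectation of $N(f_n)$ is at most the probability that two of the $y_i$ lie in the same cell, which tends to $0$. The expectation of $\|Tf_n\|_2^2$ is the probability that two conditionally independent copies of $Y$ over $A\vee B$ lie in the same cell, which is at least $1/d$. Since $\|Tf_n\|_2\leq1$, we have $\|Tf_n\|_2^2\geq1/(2d)$ with probability at least $1/(2d)$. We can therefore fix the signs so that
$$\|Tf_n\|_2^2\geq1/(2d)\qquad\text{and}\qquad N(f_n)\to0.$$
An accumulation point of $(f_n)$ in $\mbB_Y\sslash G$ gives $f$ with $Tf\neq0$ and $N(f)=0$, which is impossible.
\end{proof}

\begin{prop}\label{p:trivial}
Let $Y,Y_1,\dots,Y_n$ be oligomorphic factors of a system, $n\geq1$. If $Y$ is finite over $Y_1\vee\dots\vee Y_n$, then it is finite over some $Y_i$.
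\end{prop}
\begin{proof}
Let $n\geq2$ and $W=\bigvee_{i<n}Y_i$. By Proposition~\ref{p:onebased} there is $C$, finite over $Y_n$ and over $W$, with $Y_n\perp_CW$. By Lemma~\ref{l:box}, $Y$ is finite over $Y_n\vee C$ or over $W\vee C$. So it is finite over $Y_n$ or over $W$, and we conclude by induction.
\end{proof}

\begin{rem}
These statements depend on the action and not only on the group. The Gaussian action of the orthogonal group of $\ell^2$ has a continuum of ergodic self-joinings of order two. For the diagonal action of $\Aut(\Omega)$ on $Y=\Omega^2$, the conclusion of Lemma~\ref{l:box} fails.
\end{rem}

\subsection{The structure theorem}

We first find a single factor of $Y$ that carries all of its dependence on other systems, except for finite dependence.

\begin{prop}\label{p:flat}
An infinite oligomorphic system $Y$ has a largest factor $Y^\flat$ over which it is diffuse. Moreover, if $Y$ and $W$ are factors of any system and $Y$ is diffuse over $W$, then $Y\perp_{Y^\flat}W$.
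\end{prop}
\begin{proof}
For each ergodic joining of $Y$ with a system $W$ over which $Y$ is diffuse, let $Z_W$ be the factor of $Y$ generated by the functions $\mbE_Yh$, $h\in L^2(W)$. The trivial system is one such $W$. Let $Y^\flat$ be the join of all the $Z_W$. Then $Y\perp_{Y^\flat}W$ for every such $W$, and $Y^\flat$ contains every factor over which $Y$ is diffuse. It remains to prove that $Y$ is diffuse over $Y^\flat$.

Chains of factors are finite, so $Y^\flat$ is the join of finitely many of the $Z_W$, say $Z_1,\dots,Z_r$. For the joining that defines $Z_i$, let $C_i$ be given by Proposition~\ref{p:onebased}. Then $C_i$ is oligomorphic by Lemma~\ref{l:finiteext}, and $Y$ is diffuse over $C_i$. The conditional law of $C_i$ given $y\in Y$ is uniform on a finite set $S_i(y)$. Each generator $\mbE_Yh=\mbE_Y\mbE_{C_i}h$ of $Z_i$ is the average of a function on $C_i$ over $S_i(y)$.

Consider the space of points $y\in Y$ together with uniformly chosen enumerations of $S_1(y),\dots,S_r(y)$. It has finitely many ergodic components; fix one. The $j$-th entry of the $i$-th enumeration defines a factor $C_{ij}$ of this component. By ergodicity, $(Y,C_{ij})$ has the same joint law as $(Y,C_i)$, so $Y$ is diffuse over each $C_{ij}$. By Proposition~\ref{p:trivial}, it is diffuse over $\bigvee_{i,j}C_{ij}$. This join contains $Y^\flat$.
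\end{proof}

By Proposition~\ref{p:length}, the chain $Y\supsetneq Y^\flat\supsetneq Y^{\flat\flat}\supsetneq\cdots$ reaches a finite system after finitely many steps. Their number is the \emph{height} of $Y$.

\begin{lem}\label{l:height}
Finite extensions of oligomorphic systems preserve the height.
\end{lem}
\begin{proof}
Let $X\to Y$ be a finite extension, with $Y$ infinite. As $X$ is diffuse over $Y^\flat$, we have $Y^\flat\subset X^\flat$. As $Y$ is diffuse over $X^\flat$, we have $Y\perp_{Y^\flat}X^\flat$. So the conditional laws of $X^\flat$ given $Y^\flat$ and given $Y$ agree, and $X^\flat$ is finite over $Y^\flat$. We conclude by induction.
\end{proof}

Call an ergodic self-joining $(Y_1,Y_2)$ of $Y$ \emph{finite} if $Y_2$ is finite over $Y_1$. We say that $Y$ is \emph{normal}, with group $K$, if $K$ is a finite group acting freely on $Y$ and the finite self-joinings of $Y$ are exactly the graphs of the elements of $K$.

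\begin{lem}\label{l:normal}
Every oligomorphic system $Y$ has the form $\hat Y/L$, where $\hat Y$ is a normal oligomorphic system with group $K$, and $L\leq K$ contains no non-trivial normal subgroup of $K$. Moreover, $\mcJ(Y)$ is the image of $\mcJ(\hat Y)$.
\end{lem}
\begin{proof}
Let $S(y)$ be the union of the supports of the conditional measures at $y$ of the finitely many finite self-joinings. This set contains $y$ and has constant size $d$. Choose $y'$ uniformly in $S(y)$. The law of $(y,y')$ is invariant and absolutely continuous with respect to the sum of the finite self-joinings, so it is a convex combination of them. Choose next $y''$ uniformly in $S(y')$. The law of $(y,y'')$ is a self-joining with finitely supported conditional measures, so its ergodic components are finite. Hence $S(y')\subset S(y)$ almost surely, and equality holds by cardinality. Thus the sets $S(y)$ are the fibres of a factor map $Y\to\bar Y$ of degree $d$.

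Let $\hat Y\subset Y^d$ be an ergodic component of the space of enumerations of these fibres, and let $K\leq S_d$ be its stabilizer. Then $\hat Y$ is a self-joining of $Y$, and $K$ acts simply transitively on the fibres of $\hat Y\to\bar Y$. The first coordinate identifies $Y$ with $\hat Y/L$, where $L$ is the stabilizer of $1$ in $K$. Thus $[K:L]=d$, so $K$ is transitive and $L$ contains no non-trivial normal subgroup. By Lemma~\ref{l:finiteext}, $\hat Y$ is oligomorphic.

A finite self-joining of $\hat Y$ induces a finite self-joining of $Y$, hence the diagonal joining of $\bar Y$. Its two coordinates therefore differ by an element of $K$, which is constant by ergodicity. So $\hat Y$ is normal.

An element of $\mcJ(\hat Y)$ commutes with $K$, so it descends to $Y$. There it preserves all self-joinings, since these lift to $\hat Y$. Conversely, an element of $\mcJ(Y)$ acts diagonally on $\hat Y\subset Y^d$. It preserves the self-joinings of $\hat Y$, because they are self-joinings of $Y$.
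\end{proof}

\begin{theorem}\label{t:joinings}
Let $Y$ be an infinite normal oligomorphic system with group $K$, and let $(y_1,\dots,y_n)$ be distributed according to an ergodic self-joining of $Y$. Then there is $I\subset\{1,\dots,n\}$ such that:
\begin{enumerate}
\item for each $j$ there are $i\in I$ and $\kappa\in K$ with $y_j=\kappa y_i$ almost surely;
\item the law of $(y_i)_{i\in I}$ is the relatively independent lift of a self-joining of $Y^\flat$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $I$ maximal such that no two coordinates in $I$ are related by an element of $K$. Then (1) holds. Let $i\in I$. The factor $Y_i$ is diffuse over $Y_i^\flat$, and by normality it is diffuse over each $Y_j$ with $j\in I\setminus\{i\}$. By Proposition~\ref{p:trivial}, it is diffuse over the join $W$ of these factors. By Proposition~\ref{p:flat}, $Y_i\perp_{Y_i^\flat}W$. As this holds for every $i\in I$, we get (2).
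\end{proof}

\begin{theorem}\label{t:J}
If $Y$ is an oligomorphic system of height $k$, then $\mcJ(Y)$ is a tower group of height $k$.
\end{theorem}
\begin{proof}
This is clear for $k=0$. For $k>0$, take $\hat Y$, $K$ and $L$ from Lemma~\ref{l:normal}, and put $Z=\hat Y^\flat$. By Lemma~\ref{l:height} and induction, $\mcJ(Z)$ is a tower group of height $k-1$. The group $K$ commutes with $G$, so it preserves $Z$, by the maximality in Proposition~\ref{p:flat}. The graphs of its elements on $Z$ are self-joinings, so this action commutes with $\mcJ(Z)$. By Lemma~\ref{l:rokhlin}, we may identify $\hat Y$ with $Z\times K\times\Omega$.

An element $t\in\mcJ(\hat Y)$ preserves the graphs of the elements of $K$, the relative square of $\hat Y$ over $Z$, and the lifts of the self-joinings of $Z$. Hence it commutes with $K$, preserves the factor $Z$, and induces an element of $\mcJ(Z)$. Conversely, a transformation with these three properties preserves every ergodic self-joining, by Theorem~\ref{t:joinings}. By ergodic decomposition, it belongs to $\mcJ(\hat Y)$. Thus $\mcJ(\hat Y)$ is the group $\hat G$ of Definition~\ref{def:tower} for $H=\mcJ(Z)$, and $\mcJ(Y)$ is its image on $\hat Y/L$.
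\end{proof}

\noindent\hrulefill

\section{Hilbert-representable expansions}\label{s:expansions}

\subsection{From matrix coefficients to joinings}

In this subsection $G$ is a Roelcke precompact Polish group such that $R(G)$ is Hilbert-representable. We show that its oligomorphic systems are statistical. The hypothesis gives approximations on one pair of orbits at a time, and the first step is to make them global.

\begin{lem}\label{l:inner}
Let $G$ act continuously by isometries on bounded metric spaces $A$ and $A'$, with $A\sslash G$ and $A'\sslash G$ totally bounded. Let $\varphi$ be an invariant, bounded, uniformly continuous function on $A\times A'$. Then $\varphi$ is a uniform limit of functions $\langle u(x),v(y)\rangle$, where $u$ and $v$ are bounded, uniformly continuous, equivariant maps into an orthogonal representation of $G$.
\end{lem}
\begin{proof}
By approximation and rescaling, we may assume that $\varphi$ is $1$-Lipschitz in each variable. Fix $\epsilon>0$, $a\in A$ and $b\in A'$. The function $g\mapsto\varphi(a,gb)$ lies in $C(R(G))$. So there are vectors $\xi,\eta$ in some representation with
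$$|\varphi(ga,hb)-\langle g\xi,h\eta\rangle|\leq\epsilon\qquad\text{for all }g,h\in G.$$
Take $\ell>(\|\xi\|^2+\|\eta\|^2)/\epsilon$. For a finitely supported probability measure $p$ on $G$, write $p\xi=\int g\xi\,dp(g)$ and
$$J_x(p)=\|p\xi\|^2+\ell\int d(x,ga)\,dp(g).$$
The parallelogram identity gives
$$\tfrac14\|p\xi-p'\xi\|^2\leq\tfrac12\big(J_x(p)+J_x(p')\big)-\inf J_x.$$
Hence $p\xi$ converges to one and the same vector $u(x)$ along all minimizing sequences for $J_x$. The map $u$ is bounded and equivariant. Since $|J_x-J_{x'}|\leq\ell\,d(x,x')$, the same inequality shows that $\|u(x)-u(x')\|^2\leq4\ell\,d(x,x')$. Define $v$ likewise from $b$ and $\eta$.

If $d(x,Ga)<\epsilon$, then $\inf J_x<2\ell\epsilon$. So $\int d(x,ga)\,dp<2\epsilon$ for all $p$ close enough to the infimum. The same applies to $v$, and therefore
$$|\varphi(x,y)-\langle u(x),v(y)\rangle|\leq5\epsilon\qquad\text{if }d(x,Ga)<\epsilon\text{ and }d(y,Gb)<\epsilon.$$

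Finally, take finite invariant Lipschitz partitions of unity $(\alpha_i)$ on $A$ and $(\beta_j)$ on $A'$, subordinate to the $\epsilon$-neighbourhoods of some orbits $Ga_i$ and $Gb_j$. Let $u_{ij},v_{ij}$ be the maps just built for $a_i,b_j$. Then $u=\bigoplus_{i,j}\alpha_iu_{ij}$ and $v=\bigoplus_{i,j}\beta_jv_{ij}$ give an approximation within $5\epsilon$ on all of $A\times A'$.
\end{proof}

We also need the spectral theorem for the measure algebra, seen as the multiplicative group $L^0(X,\{\pm1\})$. This is an easier variant of Solecki's theorem \cite{sol} for circle-valued functions, and we include a proof.

\begin{lem}\label{l:bochner}
Let $X$ be an atomless probability space, and let $\Psi$ be a continuous positive definite function on $L^0(X,\{\pm1\})$. There is a unique finite measure $\sigma$ on the finite subsets of $X$ such that each null set is avoided by $\sigma$-almost every $S$, and
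$$\Psi(x)=\int\prod_{\omega\in S}x(\omega)\,d\sigma(S).$$
\end{lem}
\begin{proof}
Take $X=2^\mbN$ with the coin-tossing measure. On the countable group of continuous $\pm1$-valued functions, $\Psi$ is the Fourier transform of a unique measure $\sigma$ on the dual group. Given a character $\chi$, call a cylinder \emph{marked} if $\chi$ takes the value $-1$ on the function that equals $-1$ exactly on that cylinder. A marked cylinder has one marked half, and an unmarked one has zero or two. So the number $N_j(\chi)$ of marked cylinders of length $j$ is non-decreasing in $j$. If it is bounded, then $\chi(x)=\prod_{\omega\in S}x(\omega)$ for a unique finite set $S$.

Let $x$ be equal to $-1$ on each cylinder of length $j$ independently with probability $\epsilon<1/2$. The expectation of $\Psi(x)$ is $\int(1-2\epsilon)^{N_j}d\sigma$. By continuity, it tends to $\Psi(1)$ as $\epsilon\to0$, uniformly in $j$. Hence $N_j$ is bounded $\sigma$-almost everywhere, and $\sigma$ is a measure on finite sets.

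Let $U$ be clopen. Average $\Psi(x)$ over all choices of signs on the cylinders of length $j$ inside $U$, with $x=1$ outside $U$, and let $j\to\infty$. This gives
$$\sigma\{S:S\cap U\neq\emptyset\}\leq\sup\{\Psi(1)-\Psi(x):\mu(x=-1)\leq\mu(U)\}.$$
The bound passes to open sets, and it tends to $0$ with $\mu(U)$. So null sets are avoided, and the integral in the statement is continuous in $x$. It agrees with $\Psi$ on a dense subgroup, hence everywhere.
\end{proof}

The averaging in the next proof follows the idea of Aharoni, Maurey and Mityagin \cite{amm}.

\begin{prop}\label{p:stat}
Every oligomorphic system $Y$ of $G$ is statistical.
\end{prop}
\begin{proof}
We may assume that $Y$ is atomless, by the height $0$ case of Proposition~\ref{p:towerstat}. If two tuples have the same statistics, then so do their compositions with any Borel map. By discretizing, it therefore suffices to consider tuples in the abelian group
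$$A=L^0(Y,\{\pm1\})^m=L^0(Y\times\{1,\dots,m\},\{\pm1\}).$$
Fix $x_0\in A$ and put $\varphi(x)=d(x,Gx_0)$. We must show that $\varphi(x)$ depends only on the statistics of $x$.

Given $\epsilon>0$, Lemma~\ref{l:inner} provides $u,v$ with $|\varphi(xz)-\langle u(x),v(z)\rangle|\leq\epsilon$ for all $x,z\in A$. Let $w,w'$ be linear combinations of $u$ and $v$, and fix $x$. We claim that $z\mapsto\langle w(xz),w'(z)\rangle$ is weakly almost periodic on $A$. Indeed, apply Lemma~\ref{l:inner} to $\langle w(xzz'),w'(zz')\rangle$, as a function of $(x,z)\in A^2$ and $z'\in A$. It is a uniform limit of inner products of bounded maps, so it satisfies Grothendieck's double limit criterion.

Let $\mean$ be the unique invariant mean on the weakly almost periodic functions on $A$. By uniqueness, it is $G$-invariant. Define
$$\Psi_w(x)=\mean_z\langle w(xz),w(z)\rangle.$$
This function is continuous and $G$-invariant. It is positive definite, because $\Psi_w(xx')=\mean_z\langle w(xz),w(x'z)\rangle$. Since every element of $A$ is its own inverse,
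$$\tfrac14\big(\Psi_{u+v}(x)-\Psi_{u-v}(x)\big)=\mean_z\langle u(xz),v(z)\rangle,$$
and the right-hand side is within $\epsilon$ of $\varphi(x)$.

It remains to see that a continuous, $G$-invariant, positive definite function $\Psi$ depends only on statistics. Its measure $\sigma$ from Lemma~\ref{l:bochner} is $G$-invariant, by uniqueness. Listing the points of $S$ in a uniformly random order, we obtain
$$\Psi(x)=\sum_{n\geq0}\ \sum_{l\in\{1,\dots,m\}^n}\int\prod_{i\leq n}x_{l_i}(y_i)\,d\sigma_l(y_1,\dots,y_n).$$
Here each $\sigma_l$ is an invariant finite measure on $Y^n$ with absolutely continuous marginals. By ergodicity, it is a multiple of a self-joining.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{t:main}
Let $M$ be an $\aleph_0$-categorical expansion of $\mbA$, and suppose $G=\Aut(M)$ is ergodic. The following are equivalent:
\begin{enumerate}
\item $R(G)$ is Hilbert-representable.
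\item The action of $G$ on $\Omega$ is statistical.
\item Every transformation that preserves all the self-joinings of $G$ belongs to $G$.
\item $G$ is a tower group.
\end{enumerate}
In that case $M$ is interpretable in the iterated randomization $\mbA_k$ for some $k$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is Proposition~\ref{p:stat}.

(2)$\Rightarrow$(3). If $t\in\mcJ(\Omega)$, then $tx$ and $x$ have the same statistics. So $tx\in\overline{Gx}$ for every tuple $x$. As $G$ is closed, $t\in G$.

(3)$\Rightarrow$(4) is Theorem~\ref{t:J}, and (4)$\Rightarrow$(2) is Proposition~\ref{p:towerstat}.

(2)$\Rightarrow$(1). Consider the functions
$$(x,x')\mapsto\int\prod_ip_i(x(y_i))\,\prod_iq_i(x'(y_i))\,d\lambda(y_1,\dots,y_n),$$
where $\lambda$ is a self-joining and the $p_i,q_i$ are monomials. Products of self-joinings are self-joinings, so these functions span a unital algebra. By (2), it separates the points of $(\mbB_\Omega^m\times\mbB_\Omega^m)\sslash G$, so it is dense in the definable predicates. Evaluated at $(a,gb)$, each of these functions is a matrix coefficient of the representation on $L^2(\lambda)$. We conclude by Fact~\ref{f:bt}.

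For the last assertion, write $\Omega\simeq F\times\Omega^k$ with $W_k\leq G$, as in Lemma~\ref{l:contains}. The domain of $M$ becomes the $|F|$-th power of the main sort of $\mbA_k$. Its predicates are $W_k$-invariant, hence definable in $\mbA_k$.
\end{proof}

Every tower group of positive height does occur. By Lemma~\ref{l:contains} it is closed and approximately oligomorphic, so it is the group of an $\aleph_0$-categorical expansion of $\mbA$ (see \cite[\S5]{bt}).

\begin{cor}\label{c:countable}
Up to isomorphism and interdefinability, only countably many structures satisfy the conditions of Theorem~\ref{t:main}.
\end{cor}
\begin{proof}
The centralizer of a tower group $H\leq\Aut(Z)$ is finite, by Proposition~\ref{p:length}. So for each $H$ there are only countably many choices in Definition~\ref{def:tower}. By induction, there are countably many tower groups up to conjugacy.
\end{proof}

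\begin{cor}
Let $M$ be an $\aleph_0$-categorical expansion of $\mbA$ whose group $G$ has no non-trivial proper factor. Then $G$ has the same self-joinings as $\Aut(\Omega)$. If moreover $R(G)$ is Hilbert-representable, then $M$ is interdefinable with $\mbA$.
\end{cor}
\begin{proof}
The group $G$ is ergodic. In Lemma~\ref{l:normal} the factor $\bar Y$ is infinite, so it is all of $\Omega$, and $K=1$. The factor $\Omega^\flat$ is proper, so it is trivial. By the proof of Theorem~\ref{t:J}, $\mcJ(\Omega)=\Aut(\Omega)$.
\end{proof}

For the usual ways of expanding a probability algebra, $\aleph_0$-categoricity alone suffices.

\begin{cor}
Let $M$ be obtained from $\mbA$ by naming countably many Markov operators, for instance automorphisms or conditional expectations. If $M$ is $\aleph_0$-categorical and $\Aut(M)$ is ergodic, then $\Aut(M)$ is a tower group.
\end{cor}
\begin{proof}
The group $\Aut(M)$ is the stabilizer of the couplings associated with the operators. These are among its self-joinings, so condition (3) holds.
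\end{proof}

\subsection{$\aleph_0$-stability}

We now drop the assumption of ergodicity.

\begin{theorem}\label{t:stable}
Let $M$ be an $\aleph_0$-categorical expansion of $\mbA$, and let $G=\Aut(M)$. If $R(G)$ is Hilbert-representable, then $M$ is $\aleph_0$-stable.
\end{theorem}
\begin{proof}
We must show that the type spaces over $M$ are separable for the metric on types. The invariant elements of $\mbB_\Omega$ embed isometrically in the compact space $\mbB_\Omega\sslash G$, so the invariant $\sigma$-algebra is atomic. Let $(\Omega_j)$ be its atoms, finite or countable in number. Each $\Omega_j$ is an oligomorphic system. The set $P_j\subset M$ of functions that vanish outside $\Omega_j$ is closed and invariant, hence definable.

By Proposition~\ref{p:stat}, the system $\Omega_j$ is statistical. As in the proof of Theorem~\ref{t:main}, the closure of the image of $G$ in $\Aut(\Omega_j)$ is then the tower group $\mcJ(\Omega_j)$, and the structure induced on $P_j$ is interpretable in some $\mbA_k$. By Fact~\ref{f:iba}, the types of elements of $P_j$ over $P_j(M)$ form a separable space. Now $M$ is stable. By definability of types \cite{bu}, the restriction to $P_j$ of a formula with parameters in $M$ is definable with parameters in $P_j(M)$. Thus the type over $M$ of an element of $P_j$ is determined by its type over $P_j(M)$, and these types over $M$ form a separable space too. By $\aleph_0$-categoricity, the same holds over any separable model.

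This property passes from two definable sets $P,P'$ to their product. Indeed, let $N\succ M$ be separable and contain realizations $a_i$ of a dense set of $P$-types over $M$. Let $b_l$ realize a dense set of $P'$-types over $N$. Given $(a,b)$ and $\epsilon>0$, we may move $(a,b)$ over $M$ so that $a$ is within $\epsilon$ of some $a_i$. Then $\tp(b/N)$ is within $\epsilon$ of some $\tp(b_l/N)$. Hence the countably many types $\tp(a_ib_l/M)$ are dense.

Finally, $x=\sum_jx1_{\Omega_j}$, and the series converges uniformly in $x$. So every type over $M$ is a limit of types of tuples from finite sums of the $P_j$, and the theorem follows.
\end{proof}

For expansions of $\mbA$ with an ergodic group, Theorem~\ref{t:main} reduces the remaining direction of the equivalence of \cite{bit} to the following.

\begin{question}
Let $M$ be an $\aleph_0$-categorical, $\aleph_0$-stable expansion of $\mbA$ with ergodic automorphism group. Is $\Aut(M)$ a tower group? Is this true if $M$ is only assumed to be stable?
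\end{question}

\noindent\hrulefill

\begin{thebibliography}{BBHU08}

\bibitem[AMM85]{amm} I. Aharoni, B. Maurey and B. S. Mityagin, \emph{Uniform embeddings of metric spaces and of Banach spaces into Hilbert spaces}, Israel J. Math. \textbf{52} (1985).

\bibitem[Ben13]{by} I. Ben Yaacov, \emph{On theories of random variables}, Israel J. Math. \textbf{194} (2013).

\bibitem[BBH14]{bbh} I. Ben Yaacov, A. Berenstein and C. W. Henson, \emph{Almost indiscernible sequences and convergence of canonical bases}, J. Symb. Log. \textbf{79} (2014).

\bibitem[BBHU08]{bbhu} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008.

\bibitem[BIT18]{bit} I. Ben Yaacov, T. Ibarluc\'ia and T. Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1602.05097.

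\bibitem[BT16]{bt} I. Ben Yaacov and T. Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[BU10]{bu} I. Ben Yaacov and A. Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[CHL85]{chl} G. Cherlin, L. Harrington and A. H. Lachlan, \emph{$\aleph_0$-categorical, $\aleph_0$-stable structures}, Ann. Pure Appl. Logic \textbf{28} (1985).

\bibitem[CH21]{ch} A. Chevalier and E. Hrushovski, \emph{Piecewise interpretable Hilbert spaces}, arXiv:2110.05142.

\bibitem[dJR87]{djr} A. del Junco and D. Rudolph, \emph{On ergodic actions whose self-joinings are graphs}, Ergodic Theory Dynam. Systems \textbf{7} (1987).

\bibitem[Fur77]{fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977).

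\bibitem[Gla03]{gla} E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem[Gow06]{gow} W. T. Gowers, \emph{Quasirandomness, counting and regularity for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006).

\bibitem[HI22]{hi} J. Hanson and T. Ibarluc\'ia, \emph{Approximate isomorphism of randomization pairs}, arXiv:2202.04151.

\bibitem[Hru89]{hru} E. Hrushovski, \emph{Totally categorical structures}, Trans. Amer. Math. Soc. \textbf{313} (1989).

\bibitem[Iba17]{iba} T. Ibarluc\'ia, \emph{Automorphism groups of randomized structures}, J. Symb. Log. \textbf{82} (2017); arXiv:1605.00473.

\bibitem[Sol14]{sol} S. Solecki, \emph{Unitary representations of the groups of measurable and continuous functions with values in the circle}, J. Funct. Anal. \textbf{267} (2014).

\bibitem[Zim76]{zim} R. J. Zimmer, \emph{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. \textbf{20} (1976).

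\end{thebibliography}

\end{document}
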